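\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathrm{CA}_0}
\newcommand{\PTR}{\Pi^1_1\text{-}\mathrm{TR}_0}
\newcommand{\SID}{\Sigma^1_1\text{-}\mathrm{ID}_0}
\newcommand{\MTT}{\mathrm{MTT}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
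\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\Teq}{\equiv_{\mathrm{T}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1:}~\textit{#2}}
\newcommand{\construction}{\medskip\noindent\textbf{Construction.}~}
\newcommand{\verification}{\medskip\noindent\textbf{Verification.}~}

\title[Milliken's tree theorem beyond finite height]{Milliken's tree theorem beyond finite height:\\ jumps, hyperjumps and inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey proved that computable instances of Milliken's tree theorem for height $n$ have $\Delta^0_{2n-1}$ solutions, and that the theorem is equivalent to $\ACA$ for $n\geq3$. We extend this analysis to colorings of infinite strong subtrees, in any finite product of finitely branching trees.

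A computable clopen coloring of rank $\alpha$ has a $\Delta^0_{\alpha+1}$ solution, and a $\Delta^0_\alpha$ solution always exists if and only if $\alpha$ is $1$ or a limit. A $\Delta^0_{1+\alpha}$ coloring has a solution hyperarithmetic in the $\alpha$th hyperjump. This is optimal, and improves the transfinite bounds of Marcone and Osso even for the Galvin--Prikry theorem. The open, arithmetical, Borel and analytic forms of Milliken's theorem are equivalent to $\ATR$, $\PCA$, $\PTR$ and $\SID$, respectively, and hence to the same forms of Ramsey's theorem. This equivalence fails for $\bD^1_2$ sets, even over ZFC.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the computable content of Milliken's tree theorem. The subject was opened by the monograph of Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey~\cite{ACDMP}, which treats colorings of strong subtrees of a fixed finite height. These colorings form the first $\omega$ levels of a much longer hierarchy, all of which is covered by a second theorem of Milliken. Our aim is to measure the strength of that theorem along the whole hierarchy.

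\subsection{Milliken's tree theorem and infinite-dimensional Ramsey theory}

Ramsey's theorem remains true for colorings of the infinite subsets of $\omega$, provided that the coloring is simple enough. Galvin and Prikry~\cite{GP} proved this for Borel colorings, and Silver~\cite{Silver} for analytic ones. Milliken's theorem on strong subtrees of height $n$~\cite{Mil79} has the same kind of extension. Write $\Sc_\omega(T)$ for the space of infinite strong subtrees of a finitely branching tree $T$ with no leaves. Full definitions are in Section~\ref{sec:defs}.

\begin{theorem}[Milliken~\cite{Mil81}; see also \cite{Tod}, Chapter 6]\label{thm:milliken}
For every analytic set $\Ac\subseteq\Sc_\omega(T)$ there is an $R\in\Sc_\omega(T)$ such that $\Sc_\omega(R)$ is contained in $\Ac$ or disjoint from $\Ac$.
\end{theorem}

We call $R$ a \emph{solution}. When $T$ is the unary tree, this is Silver's theorem. A clopen coloring has an ordinal \emph{rank}, which measures how long one may have to read a strong subtree before its color is known. Rank $n$ is the same as height $n$. At rank $\omega$, the number of levels to be read may depend on the root. Families of finite strong subtrees of transfinite rank have been studied combinatorially by Vlitas~\cite{Vlitas}.

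\subsection{Earlier effective bounds}

The starting point is the following result, which holds also for finite products of trees.

\begin{theorem}[\cite{ACDMP}, Theorem 4.6 and Corollary 4.9]\label{thm:source}
Computable instances of Milliken's tree theorem for height $n$ have $\Delta^0_{2n-1}$ solutions. For each $n\geq3$, the theorem for height $n$ is equivalent to $\ACA$ over $\RCA$.
\end{theorem}

Arithmetical bounds have since been found for other finite-dimensional theorems, by Liu and Patey~\cite{LP} for variable words and by Cholak, Dobrinen and Towsner~\cite{CDT} for Henson graphs.

Beyond finite dimension, much is known for the unary tree. Solovay~\cite{Solovay} showed that computable clopen colorings of $[\omega]^\omega$ have hyperarithmetic solutions. Clote~\cite{Clote84,Clote86} refined this level by level, continuing the work of Jockusch~\cite{Jockusch}. Carlucci and Zdanowski~\cite{CZ} and Carlucci, Volpi and Zdanowski~\cite{CVZ} obtained the corresponding equivalences in reverse mathematics for $\omega$-large and $\alpha$-large sets. The strength of the open, arithmetical, Borel and analytic Ramsey theorems is recalled in Fact~\ref{fact:ramsey}.

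For Borel sets, the right scale is that of the iterated hyperjumps $\HJ^\alpha$. A \emph{$\mathrm{HYP}$-ideal} is a non-empty family of sets closed under join and hyperarithmetic reducibility.

\begin{theorem}[Marcone and Osso~\cite{MO}]\label{thm:MO}
Let $\alpha$ be a computable ordinal.
\begin{enumerate}
\item A $\mathrm{HYP}$-ideal that contains a solution to every $\Delta^0_{1+\alpha}$ subset of $[\omega]^\omega$ contains $\HJ^\alpha$.
\item Every $\Sigma^0_{\omega+\alpha}$ subset of $[\omega]^\omega$ has a solution computable from $\HJ^{\omega^{1+\alpha}+1}$.
\end{enumerate}
\end{theorem}

\subsection{Results}

All our results are for finite products of trees, with no restriction on the branching. Let $H_\alpha$ be the complete $\Delta^0_\alpha$ oracle, so that $H_n=\emptyset^{(n-1)}$ for finite $n$ and $H_\alpha\Teq\emptyset^{(\alpha)}$ for infinite $\alpha$.

\begin{theorem}\label{thm:A}
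Let $\alpha\geq2$ be a computable ordinal.
\begin{enumerate}
\item If $\alpha$ is a limit, then every computable instance of Milliken's theorem of rank $\alpha$ has a solution computable from $H_\alpha$. For some such instance, every solution computes $H_\alpha$.
\item If $\alpha$ is a successor, then every set of PA degree over $H_\alpha$ computes a solution to every computable instance of rank $\alpha$. In particular, there is always a solution whose jump is $\Delta^0_{\alpha+1}$. Some such instance has no $\Sigma^0_\alpha$ solution.
\end{enumerate}
\end{theorem}

At finite ranks, this gives the $\Delta^0_{n+1}$ bound asked for in \cite[Question 1]{ACDMP}. Our main concern is with the infinite ranks, and with the Borel sets that lie past them.

\begin{theorem}\label{thm:B}
Let $\alpha$ be a computable ordinal. On computable trees, every $\Delta^0_{1+\alpha}$ instance of Milliken's theorem has a solution hyperarithmetic in $\HJ^\alpha$, and every $\Sigma^0_{1+\alpha}$ instance has a solution computable from $\HJ^{\alpha+1}$.
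\end{theorem}

By Theorem~\ref{thm:MO}(1), a $\mathrm{HYP}$-ideal therefore solves all $\Delta^0_{1+\alpha}$ instances exactly when it contains $\HJ^\alpha$. On the unary tree, Theorem~\ref{thm:B} lowers the exponent in Theorem~\ref{thm:MO}(2) from $\omega^{1+\alpha}+1$ to $\omega+\alpha+1$.

Write $\MTT^\alpha$ for Milliken's theorem for rank $\alpha$, and $\Gamma$-$\MTT$ for the theorem for sets in a class $\Gamma$. Their restrictions to the unary tree are $\RT^\alpha$ and $\Gamma$-$\RT$.

\begin{theorem}\label{thm:C}
The following hold over $\RCA$.
\begin{enumerate}
\item $\MTT^\omega$ is equivalent to $\ACA^+$.
\item $\bD^0_1$-$\MTT$ and $\bS^0_1$-$\MTT$ are equivalent to $\ATR$.
\item For each $k\geq2$, $\bD^0_k$-$\MTT$ and $\bS^0_k$-$\MTT$ are equivalent to $\PCA$.
\item $\bD^1_1$-$\MTT$ is equivalent to $\PTR$.
\item $\bS^1_1$-$\MTT$ is equivalent to $\SID$.
\end{enumerate}
\end{theorem}

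Each of these statements is thus equivalent to its restriction to the unary tree. One may then ask whether Milliken's theorem reduces to Ramsey's in general. It does not.

\begin{theorem}\label{thm:D}
\leavevmode
\begin{enumerate}
\item For a computable ordinal $\alpha\geq1$, $\MTT^\alpha$ is computably reducible to $\RT^\alpha$ if and only if $\alpha$ is $1$ or a limit.
\item If ZFC is consistent, then it is consistent with ZFC that $\bS^1_2$-$\RT$ holds while a lightface $\Delta^1_2$ instance of Milliken's theorem on a computable tree has no solution.
\end{enumerate}
\end{theorem}

On $[\omega]^\omega$, transfinite constructions can pass limit stages by taking pseudo-intersections. This is unavailable for trees, since a decreasing sequence of strong subtrees may shrink to a single branch. We use instead a form of fusion that works along any well-order. If each finite strong subtree is responsible for only finitely many steps, then the true intersection is again a strong subtree. The optimal bounds come from ordering the steps so that all requirements of the same rank are met together.

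\subsection{Plan of the paper}

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:fusion} the fusion lemma. In Section~\ref{sec:clopen} we treat clopen and open colorings and prove Theorem~\ref{thm:A}. Section~\ref{sec:borel} treats Borel colorings and proves Theorem~\ref{thm:B}. The analytic case, in Section~\ref{sec:analytic}, completes Theorem~\ref{thm:C}. We prove Theorem~\ref{thm:D} in Section~\ref{sec:sep}, and end with two questions.

\section{Definitions}\label{sec:defs}

\subsection{Computability and reverse mathematics}

Computable ordinals are taken from a sufficiently long computable well-ordering of $\omega$ in which successors and predecessors can be computed and limits recognized. Each ordinal thus has a numerical code. We put $H_1=\emptyset$, $H_{\beta+1}=H_\beta'$ and $H_\lambda=\{\langle\beta,u\rangle:0<\beta<\lambda,\ u\in H_\beta\}$ for limit $\lambda$. A set is $\Delta^0_\alpha$ if it is computable from $H_\alpha$, and $\Sigma^0_\alpha$ if it is c.e.\ in $H_\alpha$. Likewise, $\HJ^0=\emptyset$, $\HJ^{\beta+1}$ is the hyperjump $\HJ(\HJ^\beta)$, and joins are taken at limits.

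A problem $\mathsf P$ is \emph{computably reducible} to $\mathsf Q$ if each $\mathsf P$-instance $X$ computes a $\mathsf Q$-instance, any solution to which computes with $X$ a solution to $X$.

We follow Simpson~\cite{Simpson} for subsystems of second-order arithmetic. The system $\SID$ asserts that every $\Sigma^1_1$ operator $\Gamma$ on sets of numbers can be iterated until it closes. That is, there is a prewellordering with field $F$ such that $\Gamma(F)\subseteq F$ and $F_{\leq x}=F_{<x}\cup\Gamma(F_{<x})$ for all $x\in F$. We call the sets $F_{<x}$ and $F$ the \emph{stages}. The same system results if $\Gamma$ is required to be monotone~\cite{Tanaka91,MT}.

\begin{fact}[\cite{Simpson}, Section VII.2; \cite{MO}, Sections 2 and 3]\label{fact:beta}
From $\HJ(X)$ one can uniformly compute a countable coded $\beta$-model containing $X$, together with its $\Sigma^1_1$ truth predicate. Provably in $\ACA$, if $\HJ(X)$ exists then it computes a coded $\beta$-model containing $X$, and every coded $\beta$-model satisfies $\ATR$.
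\end{fact}

\subsection{Trees, forests and strong subforests}

A \emph{tree} is a non-empty, finitely branching subset of $\omega^{<\omega}$ that is closed under initial segments and has no leaves. A \emph{forest} $T$ is a disjoint union of finitely many trees (at least one), and $T(\ell)$ is its $\ell$th level. The word \emph{above} is used in the non-strict sense.

A forest is always given with the sequence of its levels, as finite sets. So a computable tree is computably bounded. We apply the same terms to any partial order isomorphic to a forest, since relabeling is computable from the order and its levels. This covers the trees of~\cite{ACDMP}, which need not be closed under initial segments.

\begin{definition}
We define the \emph{stems} of $T$ and their \emph{slots} by recursion.
\begin{enumerate}
\item The empty sequence is a stem. Its slots are the roots of $T$.
\item Let $a$ be a stem, and let $x$ be a subset of one level of $T$ consisting of exactly one node above each slot of $a$. Then $a\cat x$ is a stem, called a \emph{one-step extension} of $a$. Its slots are the immediate successors in $T$ of the nodes of $x$.
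\end{enumerate}
The terms $a(i)$ of a stem are its \emph{layers}, and their number $|a|$ is its \emph{height}. The set of stems of height $n$ is $\Sc_n(T)$. A \emph{strong subforest} is an infinite sequence $S$ all of whose initial segments $S\uh n$ are stems. The set of these is $\Sc_\omega(T)$.
\end{definition}

If $T$ is the union of $T_0,\dots,T_{d-1}$, these are the sets $\Sc_n(T_0,\dots,T_{d-1})$ and $\Sc_\omega(T_0,\dots,T_{d-1})$ of~\cite{ACDMP}. Coding layers by numbers makes $\Sc_\omega(T)$ a closed subset of $\omega^\omega$.

We identify stems and strong subforests with the unions of their layers. Each $R\in\Sc_\omega(T)$ is itself a forest, and its stems and strong subforests are those of $T$ that are contained in $R$. We write $S\leq R$ for $S\in\Sc_\omega(R)$.

\begin{definition}
Let $a\subseteq R$ be a stem, and let $m$ be least with $a\subseteq R\uh m$.
\begin{enumerate}
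\item $[a,R]$ is the set of all $S\leq R$ with initial segment $a$.
\item $R^a$ is the forest of nodes of $R$ above the slots of $a$.
\item $Q\leq_a R$ means that $Q\leq R$ and $Q\uh m=R\uh m$.
\item $R$ \emph{decides} a set $\Ac$ \emph{at} $a$ if $[a,R]$ is contained in $\Ac$ or disjoint from $\Ac$.
\end{enumerate}
\end{definition}

The map $U\mapsto a\cat U$ is a bijection from $\Sc_\omega(R^a)$ onto $[a,R]$. In particular, $[a,R]\neq\emptyset$.

\subsection{Statements of theorems}

\begin{definition}
An \emph{instance of rank $\alpha$} consists of a forest $T$ and two maps on its stems, $\rho$ into $\alpha+1$ and $c$ into some finite $k$, such that for every one-step extension $b$ of a stem $a$:
\begin{enumerate}
\item if $\rho(a)>0$, then $\rho(b)<\rho(a)$;
\item if $\rho(a)=0$, then $\rho(b)=0$ and $c(b)=c(a)$.
\end{enumerate}
It codes the clopen coloring $f(S)=\lim_n c(S\uh n)$. A \emph{solution} is an $R\leq T$ such that $f$ is constant on $\Sc_\omega(R)$.
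\end{definition}

A coloring of $\Sc_n(T)$ is an instance of rank $n$, with $\rho(a)=\max(n-|a|,0)$. Conversely, a coloring of rank $n$ depends only on the first $n$ layers.

\begin{statement}
$\MTT^\alpha$ asserts that every instance of rank $\alpha$ has a solution. $\Gamma$-$\MTT$ asserts that for every forest $T$ and every $\Ac\subseteq\Sc_\omega(T)$ in $\Gamma$, some $R\leq T$ decides $\Ac$ at $\emptyset$.
\end{statement}

Note that these are product versions. In second-order arithmetic, $\Gamma$-$\MTT$ is a scheme, and a $\bD$ set is given by a pair of equivalent formulas. Boldface indicates that set parameters are allowed.

\begin{remark}\label{rem:levels}
The strong subforests of the unary tree are the infinite subsets of $\omega$. In any forest, let $L(S)$ be the set of levels that $S$ meets. Every infinite subset of $L(R)$ is $L(S)$ for some $S\leq R$. So if $f$ colors $[\omega]^\omega$ and $R$ is a solution to $f\circ L$, then $L(R)$ is a solution to $f$. Lower bounds for the unary tree therefore hold on every computable forest.
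\end{remark}

\begin{fact}\label{fact:ramsey}
Theorem~\ref{thm:C} holds with $\RT$ in place of $\MTT$.
\end{fact}

We use only the reversals. For (1), Carlucci and Zdanowski~\cite{CZ} derive $\ACA^+$ from Ramsey's theorem for the sets $s$ with $|s|=\min s+1$, which has rank $\omega$. Items (2) and (3) are \cite[Theorems V.9.7 and VI.6.4]{Simpson}. Items (4) and (5) are due to Tanaka~\cite{Tanaka89}; see also \cite[Section VI.7]{Simpson}. For Theorem~\ref{thm:C}, it remains to prove each form of Milliken's theorem in the stated system.

\section{The Halpern--L\"auchli theorem and transfinite fusion}\label{sec:fusion}

The only partition theorem needed for our upper bounds is the effective Halpern--L\"auchli theorem.

\begin{theorem}[\cite{ACDMP}, Theorem 3.4 and the proof of Corollary 4.7]\label{thm:HL}
For every forest $T$ and every $c:\Sc_1(T)\to k$, there is an $S\leq T$ computable from $T\oplus c$ such that $c$ is constant on $\Sc_1(S)$. This is provable in $\ACA$.
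\end{theorem}

In the rest of this section, $T$ is fixed and is available as an oracle.

\begin{lemma}[$\ACA$]\label{lem:amalg}
If $S\in[a,R]$, then $R\oplus S$ computes a $Q\leq_a R$ with $[a,Q]=[a,S]$.
\end{lemma}

\begin{proof}
Let $n=|a|$, let $m$ be least with $a\subseteq R\uh m$, and put $Q\uh m=R\uh m$. Suppose $Q\uh(m+i)$ is defined and its slots include those of $S\uh(n+i)$. Form the next layer by adding to $S(n+i)$ the least node of $R$ at the same level above each remaining slot. Then $Q^a=S^a$.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:pigeon}
Let $a\subseteq R$ be a stem and $c$ a finite coloring of its one-step extensions. Then $R\oplus c$ computes a $Q\leq_a R$ in which all one-step extensions of $a$ have the same color.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:HL} to $R^a$ and the coloring $x\mapsto c(a\cat x)$. If $U$ is the solution, apply Lemma~\ref{lem:amalg} to $a\cat U$.
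\end{proof}

\begin{definition}
Let $(I,\prec)$ be a countable well-order, and let $(a_p)_{p\in I}$ be a sequence of stems in which each stem occurs finitely often. A \emph{fusion} along these stems is a sequence $(R_p)_{p\in I}$ of strong subforests such that for each $p$:
\begin{enumerate}
\item $R_{<p}=T\cap\bigcap_{q\prec p}R_q$ is a strong subforest;
\item $R_p\leq_{a_p}R_{<p}$ if $a_p\subseteq R_{<p}$, and $R_p=R_{<p}$ otherwise.
\end{enumerate}
Its \emph{limit} is $T\cap\bigcap_{p\in I}R_p$.
\end{definition}

For $I=\omega$, this is the usual fusion of Ramsey space theory~\cite{Tod}.

\begin{lemma}[$\ACA$]\label{lem:fusion}
The limit of a fusion is a strong subforest. If $I$ is a computable set of stems, $\prec$ is computable and $a_p=p$, then the limit is computable from the fusion, uniformly in indices for $I$ and $\prec$.
\end{lemma}

\begin{proof}
Adjoin a least index $p_0$ with $R_{p_0}=T$. We find by induction indices $p_m$ such that $R_p\uh m$ is constant for $p\succeq p_m$.

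Given $p_m$, let $b=R_{p_m}\uh m$. Only finitely many $p$ satisfy $a_p\subseteq b$. Let $p_{m+1}$ be the greatest among these and $p_m$. We show by transfinite induction on $p\succ p_{m+1}$ that $R_p$ and $R_{p_{m+1}}$ have the same first $m+1$ layers. The set $R_{<p}$ is the intersection of the $R_q$ with $p_{m+1}\preceq q\prec p$, so it has these layers. If $R_p\neq R_{<p}$, then $a_p\subseteq R_{<p}$ and $a_p\not\subseteq b$. Hence $R_p\leq_{a_p}R_{<p}$ preserves at least $m+1$ layers.

The limit is therefore $\bigcup_m R_{p_m}\uh m$. Under the additional hypotheses, the sequence $(p_m)$ is computable from the fusion.
\end{proof}

When a fusion is built by recursion, condition (1) thus holds automatically. We shall only describe the steps at which $a_p\subseteq R_{<p}$. Note that this includes every step whose stem lies in the limit.

\section{Clopen and open colorings}\label{sec:clopen}

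\subsection{A proof of the open theorem in $\ATR$}

The next lemma propagates colors from longer stems to shorter ones.

\begin{lemma}[$\ATR$]\label{lem:propagate}
Let $I$ be a set of stems of $T$, well-ordered by $\prec$, so that $b\prec a$ whenever $a,b\in I$ and $b$ is a one-step extension of $a$. Let $c$ be a $k$-coloring of the stems outside $I$. Then there are an extension of $c$ to all stems and an $R\leq T$ such that $c(b)=c(a)$ whenever $a\in I$ and $b\subseteq R$ is a one-step extension of $a$. Both are hyperarithmetic in the data.
\end{lemma}

\begin{proof}
We build a fusion $(R_a)_{a\in I}$ along the stems of $I$, and define $c(a)$ at step $a$. At that step, $c$ is already defined on all one-step extensions of $a$. If $a\subseteq R_{<a}$, use Lemma~\ref{lem:pigeon} to choose an $R_a\leq_a R_{<a}$ in which these have a single color, and let $c(a)$ be that color. Otherwise, let $c(a)=0$. The limit $R$ is as required.

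If we always choose the $R_a$ with least index relative to $T$, $R_{<a}$ and the current $c$, then this is an arithmetical transfinite recursion.
\end{proof}

\begin{corollary}\label{cor:clopen}
If $\Ac\subseteq\Sc_\omega(T)$ and its complement are both open, then $\Ac$ has a solution hyperarithmetic in $T$ and the two open codes.
\end{corollary}

\begin{proof}
View the codes as sets of stems. The stems with no initial segment in either code form a well-founded tree $I$. Give $I$ the Kleene--Brouwer order, and color each other stem by the side that it determines. For the $R$ of Lemma~\ref{lem:propagate}, every $S\leq R$ lies on side $c(\emptyset)$.
\end{proof}

The passage to open sets follows Avigad's argument for $[\omega]^\omega$~\cite{Avigad}.

\begin{theorem}[$\ATR$]\label{thm:open}
If $\Uc\subseteq\Sc_\omega(T)$ is open and $a\subseteq R\leq T$, then some $Q\leq_a R$ decides $\Uc$ at $a$.
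\end{theorem}

\begin{proof}
By passing to $R^a$ and then using Lemma~\ref{lem:amalg}, we may assume that $a=\emptyset$ and $R=T$. Let $\Uc$ consist of the $S$ with an initial segment in a set of stems $O$. If some $Q\leq T$ contains no stem from $O$, then $\Sc_\omega(Q)\cap\Uc=\emptyset$.

Suppose there is no such $Q$. Then the set $I$ of stems that contain no member of $O$ as a subset is a well-founded tree. For $b\notin I$, let $c(b)=1$ if $b\in O$ and $c(b)=0$ otherwise. Apply Lemma~\ref{lem:propagate} with the Kleene--Brouwer order to obtain $Q$. For every $S\leq Q$, the shortest initial segment of $S$ outside $I$ has color $c(\emptyset)$.

Let $b\subseteq Q$ be a member of $O$ of least height. Then $b\notin I$, while all its proper initial segments are in $I$. So $c(\emptyset)=c(b)=1$, and $\Sc_\omega(Q)\subseteq\Uc$.
\end{proof}

This proves Theorem~\ref{thm:C}(2).

\subsection{Prehomogeneous subforests}

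To obtain exact bounds at successor ranks, we must remove one layer from a coloring at the cost of only one jump. Fix a finite coloring $c$ of the stems of $T$. A stem or strong subforest $F$ is \emph{prehomogeneous} if, for each stem $a\subseteq F$, all one-step extensions of $a$ contained in $F$ have the same color.

Following Jockusch~\cite{Jockusch}, we obtain such an $F$ as a path through a bounded tree. The bound comes from a matching argument, in the style of Towsner's proof of Hindman's theorem~\cite{Towsner}.

\begin{lemma}\label{lem:prehom}
If $T$ and $c$ are $Z$-computable, then every set of PA degree over $Z'$ computes a prehomogeneous strong subforest.
\end{lemma}

\begin{proof}
An \emph{$m$-selector} is a subset of some $T(\ell)$, $\ell\geq m$, with exactly one node above each node of $T(m)$. For sets of nodes $x$ and $K$, let $x_K$ be the set of nodes of $x$ above a node of $K$.

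\construction
We define $0=M_0<M_1<\cdots$ computably in $Z'$. Let $\Fc_N$ be the finite set of prehomogeneous stems $F$ of height $N$ such that $F(i)$ lies strictly below level $M_{i+1}$ for each $i<N$. We maintain the following property.
\begin{enumerate}
\item[$(*_N)$] For every $M_N$-selector $x$, there are $F\in\Fc_N$ and $J\subseteq T(M_N)$ such that $F\cat x_J$ is a prehomogeneous stem.
\end{enumerate}
Property $(*_0)$ holds with $F=\emptyset$ and $J=T(0)$. Given $M_0,\dots,M_N$, property $(*_{N+1})$ is a $\Pi^{0,Z}_1$ condition on $M_{N+1}$. We take the least $M_{N+1}>M_N$ that satisfies it.

\verification
Suppose there is no such number. Let $m_0=M_N+1$. Given $m_i$, let $u_i$ be an $m_i$-selector witnessing the failure of $(*_{N+1})$ for $M_{N+1}=m_i$, and let $m_{i+1}$ be one more than its level. Let $U(0)\subseteq u_0$ be an $M_N$-selector, and put $U(i+1)=(u_{i+1})_{U(i)}$. Then $U(i+1)$ has exactly one node above each immediate successor of a node of $U(i)$. So $U$ is a forest, and its stems of height $1$ are the $M_N$-selectors that it contains.

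Color each of these selectors $x$ by the following finite information:
\begin{itemize}
\item a pair $(F,J)$ given by $(*_N)$;
\item the values $c(a\cat x_K)$, for all stems $a$ strictly below level $M_N$ and all $K\subseteq T(M_N)$ such that $a\cat K$ is a stem.
\end{itemize}
Apply Theorem~\ref{thm:HL}, and let $x\subseteq U(i)$ and $z\subseteq U(j)$ be the first two layers of a solution. Let $(F,J)$ be the pair in their common color. We claim that the stem $E=F\cat x_J\cat z_J$ is prehomogeneous.

A stem $a\subseteq E$ that is not contained in $F$ has at most one one-step extension in $E$. So let $a\subseteq F$, and consider an extension $a\cat y$ with $y\subseteq z_J$. The nodes of $y$ lie above distinct slots of $a$, and hence above distinct nodes of $T(M_N)$. Thus $y=x'_K$ for some $K\subseteq J$ and some $M_N$-selector $x'\subseteq z$. Since $x'$ and $x$ have the same color, $c(a\cat y)=c(a\cat x_K)$. But $a\cat x_K$ lies in $F\cat x_J$, which is prehomogeneous. This proves the claim.

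Now $x$ lies strictly below level $m_j$, so $F\cat x_J\in\Fc_{N+1}$ when $M_{N+1}=m_j$. Since $z_J\subseteq u_j$, the claim contradicts the choice of $u_j$. Hence $M_{N+1}$ exists.

By $(*_N)$, each $\Fc_N$ is non-empty. So $\bigcup_N\Fc_N$ is an infinite $Z'$-computable tree with a $Z'$-computable bound. Each of its paths is a prehomogeneous strong subforest.
\end{proof}

\subsection{Upper bounds}

Say that an instance on $T$ \emph{$Y$-reduces to height $n$} if there are a $Y$-computable $R\leq T$ and a $Y$-computable finite coloring of $\Sc_n(R)$, every solution to which solves the given instance.

If $P$ has PA degree over $Z'$, then every $Z$-computable instance of height $n+1$ $P$-reduces to height $n$. Indeed, give all other stems color $0$, take $R$ from Lemma~\ref{lem:prehom}, and give each $a\in\Sc_n(R)$ the color of its one-step extensions in $R$. The next lemma removes all ranks below a limit at once.

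\begin{lemma}\label{lem:limit}
Let $\lambda$ be a computable limit ordinal and $n<\omega$. Every computable instance of rank $\lambda+n$ $H_\lambda$-reduces to height $n+1$.
\end{lemma}

\begin{proof}
Let $(T,\rho,c)$ code $f$. Order $I=\{a:0<\rho(a)<\lambda\}$ first by $\rho$ and then by numerical code. Carry out the construction of Lemma~\ref{lem:propagate}, redefining $c$ on $I$. Every stem of height $n+1$ has rank less than $\lambda$, so $f(S)=c(S\uh(n+1))$ for all $S$ below the limit $R$. It remains to make the choices so that $R\oplus c\Tred H_\lambda$.

For $1\leq\beta\leq\lambda$, let $X_\beta$ record $R_a$ and $c(a)$ for all $a\in I$ with $\rho(a)<\beta$. By Lemma~\ref{lem:fusion}, $X_\beta$ uniformly computes the limit of these steps. The steps of rank $\beta$ have order type at most $\omega$, and use only colors of stems of smaller rank. By Lemma~\ref{lem:pigeon} and induction, each of their $R_a$ can be chosen computable from $X_\beta$.

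Given an $X_\beta$-index for $R_{<a}$, being an $X_\beta$-index for a suitable $R_a$ is a $\Pi^{0,X_\beta}_2$ property. Choose the least such index. Then $X_{\beta+1}\Tred X_\beta''$ uniformly. At a limit $\mu$, the set $X_\mu$ is the effective union of the earlier ones. By effective transfinite recursion, $X_\beta\Tred H_{2\beta}$ uniformly, where $2(\mu+j)=\mu+2j$ for $\mu$ zero or a limit and $j<\omega$. In particular, $X_\lambda\Tred H_\lambda$.
\end{proof}

For $n=0$, Theorem~\ref{thm:HL} now gives the upper bound in Theorem~\ref{thm:A}(1). When $\lambda=\omega$, the relativized construction uses only the $\omega$-jump of the instance and arithmetical induction along $\omega^2$. This proves Theorem~\ref{thm:C}(1).

\begin{lemma}\label{lem:two}
For every computable successor ordinal $\alpha\geq2$, there is a set $Y$ with $Y'\Teq H_\alpha$ such that every computable instance of rank $\alpha$ $Y$-reduces to height $2$.
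\end{lemma}

\begin{proof}
If $\alpha$ is finite, let $Z=\emptyset$ and $h=\alpha$. If $\alpha=\lambda+n$ with $\lambda$ a limit, let $Z=H_\lambda$ and $h=n+1$. In both cases $Z^{(h-1)}\Teq H_\alpha$, and the instances $Z$-reduce to height $h$.

Put $Y_2=Z$. By the low basis theorem, choose $Y_{j+1}$ of PA degree over $Y_j'$ with $Y_{j+1}'\Teq Y_j''$. Each passage from $Y_j$ to $Y_{j+1}$ lowers the height by one, so $Y=Y_h$ is as required.
\end{proof}

If $P$ has PA degree over $H_\alpha\Teq Y'$, then these instances $P$-reduce to height $1$, and so have $P$-computable solutions. We may take $P'\Teq H_{\alpha+1}$. This gives the upper bound in Theorem~\ref{thm:A}(2).

\subsection{Lower bounds}

By Remark~\ref{rem:levels}, we may work in $[\omega]^\omega$. The methods here are those of Jockusch~\cite{Jockusch} and Clote~\cite{Clote84,Clote86}. We give the proofs in order to check the ranks.

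For $\beta\geq1$ and $y\in\omega$, let $\beta[y]$ be the predecessor of $\beta$ if there is one. Otherwise, let it be the largest ordinal below $\beta$ with code at most $y$, or $0$ if there is none. Then $H_{\beta[y]+1}$ uniformly computes $H_\beta\uh y$, and so computes the stage $y$ approximation $K_y$ to $H_\beta'$. Let $h_\beta(e,u,y)$ be $1$ if $\Phi_e^{K_y}(u)$ halts within $y$ steps with value $1$, and $0$ otherwise. This bit is uniformly computable from $H_{\beta[y]+1}$, and
\[
\lim_y h_\beta(e,u,y)=\Phi_e^{H_{\beta+1}}(u)
\]
whenever the right side is defined and less than $2$.

A coloring $g:[\omega]^\omega\to2$ \emph{represents} a bit $v$ if every infinite set has an infinite subset of color $v$.

\begin{lemma}\label{lem:represent}
From $\beta$ and an index $e$ with $\Phi_e^{H_{\beta+1}}(0)=v<2$, one can compute a code of rank $\beta$ for a coloring that represents $v$.
\end{lemma}

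\begin{proof}
We use effective transfinite recursion. If $\beta=0$, compute $v$ and take the constant coloring. Otherwise, let $g_y$ have rank $\beta[y]$ and represent $h_\beta(e,0,y)$. Put $g(\{y\}\cup X)=g_y(X)$ for $y<\min X$. Give the empty stem rank $\beta$, and use the ranks of $g_y$ after $y$. Given an infinite set, choose $y$ in it with $h_\beta(e,0,y)=v$, and then a subset $X$ above $y$ with $g_y(X)=v$.
\end{proof}

Suppose that $d:[\omega]^2\to2$, and that $g_{x,y}$ represents $d(x,y)$ for all $x<y$. Define
\begin{equation}\label{eq:lift}
f(\{x,y\}\cup X)=g_{x,y}(X)\qquad(x<y<\min X).
\end{equation}
Then every solution to $f$ is homogeneous for $d$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:A}]
We choose $d$ according to the form of $\alpha$.

\case{1}{$\alpha$ is a limit.}
Let $\mu(x)$ be the least bound on the running times of all convergent computations $\Phi_i^{H_\beta}(i)$ such that $i\leq x$, $0<\beta<\alpha$ and $\beta$ has code at most $x$. Then $\mu$ is non-decreasing, and $\mu(x)$ is uniformly computable from $H_{\alpha[x]+1}$. Any function majorizing $\mu$ computes $H_{\beta+1}$ from $H_\beta$ uniformly, and so computes $H_\alpha$ by effective transfinite recursion.

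Let $d(x,y)=1$ if and only if $y\geq\mu(x)$. By Lemma~\ref{lem:represent}, we can take $g_{x,y}$ of rank $\alpha[x]$. Giving the stem $\{x\}$ rank $\alpha[x]+1$ makes \eqref{eq:lift} a computable instance of rank $\alpha$. A solution must be homogeneous for $d$ with color $1$, so it computes a function majorizing $\mu$.

\case{2}{$\alpha=\beta+1$ with $\beta\geq1$.}
For each $y$, consider $e=0,\dots,y-1$ in turn. If $\{u<y:h_\beta(e,u,y)=1\}$ has at least $2e+2$ elements, take its two least elements $u_0,u_1$ for which $d(\cdot,y)$ is still undefined, and put $d(u_i,y)=i$. Give the remaining pairs $(x,y)$ color $0$.

If $\Phi_e^{H_\alpha}$ is an infinite set, then for large $y$ the elements chosen for $e$ are among its first $2e+2$ members. So $d$ has no infinite $\Delta^0_\alpha$ homogeneous set, and hence no infinite $\Sigma^0_\alpha$ one. We can take $g_{x,y}$ of rank $\beta[y]$. Giving each stem $\{x\}$ rank $\beta$ makes \eqref{eq:lift} a computable instance of rank $\alpha$.
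\end{proof}

\section{Borel colorings}\label{sec:borel}

We now repeat the construction of Lemma~\ref{lem:limit}, with open sets in place of one-step colorings and the hyperjump in place of the double jump. As in Simpson's treatment of $[\omega]^\omega$ \cite[Section VI.6]{Simpson}, a $\beta$-model lets us apply the open theorem infinitely many times in succession.

\begin{lemma}[$\ACA$]\label{lem:inside}
Let $\Mc$ be a coded $\beta$-model containing $T$, $R$ and a code for an open set $\Uc$. For every stem $a\subseteq R$, some $Q\leq_a R$ in $\Mc$ decides $\Uc$ at $a$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:open} holds in $\Mc$. That $Q$ decides $\Uc$ at $a$ is a disjunction of two $\Pi^1_1$ statements, about which $\Mc$ is correct.
\end{proof}

Say that $R$ \emph{decides $\Ac$ at height $m$} if it decides $\Ac$ at every $a\in\Sc_m(R)$. This property passes to every $Q\leq R$, and is unchanged if $\Ac$ is replaced by its complement.

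\begin{lemma}[$\ATR$]\label{lem:relopen}
Suppose that $R$ decides the Borel set $\Bc_m$ at height $m$, for each $m$ in a set $D$. Then $\bigcup_{m\in D}\Bc_m$ agrees on $\Sc_\omega(R)$ with an open set whose code is hyperarithmetic in $T$, $R$, $D$ and the sequence of Borel codes.
\end{lemma}

\begin{proof}
Take the set of stems $a\subseteq R$ such that $|a|\in D$ and the leftmost member of $[a,R]$ belongs to $\Bc_{|a|}$.
\end{proof}

\begin{definition}
A \emph{Borel system of length $\alpha$} is a coded sequence $(\Ac_m)_{m\in\omega}$ of subsets of $\Sc_\omega(T)$, together with a map $r:\omega\to\alpha$. Each $\Ac_m$ is given either as an open set, or as the union of the complements of an enumerated family of sets $\Ac_j$ with $r(j)<r(m)$.
\end{definition}

\begin{lemma}\label{lem:borel}
For every Borel system there is an $R\leq T$ that decides each $\Ac_m$ at height $m$. If $T$ and the system are computable and the length is $\alpha$, then $R$ can be chosen computable from $\HJ^\alpha$. The first assertion is provable in $\PTR$, and in $\PCA$ for each fixed finite length.
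\end{lemma}

\begin{proof}
Order all stems $a$ first by $r(|a|)$ and then by numerical code. We build a fusion in which $R_a$ decides $\Ac_{|a|}$ at $a$. Its limit is as required.

\construction
Let $X_\gamma$ record the data and the steps with $r(|a|)<\gamma$. By Lemma~\ref{lem:fusion}, $X_\gamma$ uniformly computes the limit $R_{(\gamma)}$ of these steps. This limit decides $\Ac_j$ at height $j$ whenever $r(j)<\gamma$.

Let $\Mc$ be the $\beta$-model containing $X_\gamma$ given by Fact~\ref{fact:beta}. By Lemma~\ref{lem:relopen}, each $\Ac_m$ with $r(m)=\gamma$ agrees on $\Sc_\omega(R_{(\gamma)})$ with an open set coded in $\Mc$. The steps with $r(|a|)=\gamma$ have order type at most $\omega$. At each of them, let $R_a$ be the first $Q\leq_a R_{<a}$ in $\Mc$ that decides $\Ac_{|a|}$ at $a$.

\verification
By induction along these steps, $R_{<a}$ belongs to $\Mc$. So $R_a$ exists by Lemma~\ref{lem:inside}. The truth predicate of $\Mc$ finds it, so $X_{\gamma+1}\Tred\HJ(X_\gamma)$ uniformly. At limits, $X_\gamma$ is the effective union of the earlier records. For computable data, effective transfinite recursion gives $X_\gamma\Tred\HJ^\gamma$ uniformly for $\gamma\leq\alpha$.

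In second-order arithmetic, take $\Mc$ to be the $\beta$-model containing $X_\gamma$ that has least index relative to $\HJ(X_\gamma)$. Being a coded $\beta$-model is a $\Pi^1_1$ property, so $X_{\gamma+1}$ is uniformly arithmetical in $\HJ(\HJ(X_\gamma))$. The construction is then a $\Pi^1_1$ transfinite recursion, and uses only finitely many hyperjumps if the length is finite. The set of correctly performed steps exists by $\Pi^1_1$ comprehension, which justifies the transfinite induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lightface $\Sigma^0_{1+\gamma}$ sets, for all $\gamma<\alpha$, can be listed as a computable Borel system of length $\alpha$. Let $R\Tred\HJ^\alpha$ be given by Lemma~\ref{lem:borel}. If $\alpha=0$, take $R=T$. By Lemma~\ref{lem:relopen}, every $\Sigma^0_{1+\alpha}$ set $\Ac$ is relatively open in $\Sc_\omega(R)$, with a code hyperarithmetic in $R$.

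If $\Ac$ is $\Delta^0_{1+\alpha}$, the same is true of its complement, and Corollary~\ref{cor:clopen} gives a solution hyperarithmetic in $R$. In general, Lemma~\ref{lem:inside} gives a solution in a $\beta$-model computable from $\HJ(R)$, and $\HJ(R)\Tred\HJ^{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3) and (4)]
A $\bS^0_k$ set is the set $\Ac_0$ of a Borel system of length $k$. In $\ATR$, a $\bD^1_1$ set has a Borel code by Souslin's theorem \cite[Section V.3]{Simpson}. The Kleene--Brouwer order on this code makes the set the first term $\Ac_0$ of a Borel system. In both cases, Lemma~\ref{lem:borel} gives an $R$ deciding $\Ac_0$ at height $0$, which is a solution.
\end{proof}

\section{Analytic colorings}\label{sec:analytic}

For analytic sets, we have no well-order given in advance. Instead, we continue a fusion for as long as progress is possible. The possibility of another step is a $\Sigma^1_1$ condition, and this is why $\SID$ suffices.

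We work in $\SID$, which includes $\PCA$. Let $\Ac\subseteq\Sc_\omega(T)$ be $\bS^1_1$. By the normal form theorem, there is a set $B$ of pairs, closed under initial segments and containing $(\emptyset,\emptyset)$, such that
\[
S\in\Ac\iff(\exists g\in\omega^\omega)(\forall n)\,[(S\uh n,g\uh n)\in B].
\]

\begin{definition}
A \emph{token} is a pair $p=(a,w)$ such that $a$ is a stem, $w$ is a finite sequence whose length and entries are at most $|a|$, and $(a\uh|w|,w)\in B$. We write $a_p$ for its stem.
\begin{enumerate}
\item A token $(b,v)$ \emph{follows} $(a,w)$ if $a$ is an initial segment of $b$ and $w$ is a proper initial segment of $v$.
\item $R$ \emph{rejects $p$ over} a set of tokens $X$ if $a_p\subseteq R$ and every token $q$ that follows $p$ and has $a_q\subseteq R$ belongs to $X$.
\end{enumerate}
\end{definition}

Each stem occurs in only finitely many tokens. A \emph{chain for $S$} is an infinite sequence of tokens, starting with $(\emptyset,\emptyset)$, each following the one before, whose stems are initial segments of $S$. Then $S\in\Ac$ if and only if there is a chain for $S$.

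\begin{lemma}[$\SID$]\label{lem:maximal}
There are a well-ordered set of tokens $(X,\prec)$ and a fusion $(R_p)_{p\in X}$ along their stems, with limit $R$, such that:
\begin{enumerate}
\item each $R_p$ rejects $p$ over $\{q\in X:q\prec p\}$;
\item if $p\notin X$ and $a_p\subseteq R$, then no $Q\leq_{a_p}R$ rejects $p$ over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\Sigma^1_1$ operator cannot directly select the least token that can be added. We therefore list the possibilities at one stage and select among them at the next.

\construction
Identify tokens with their numerical codes. A set $Y$ codes a family of \emph{columns}, indexed by pairs $(p,j)$ with $p$ a token and $j\in\omega$. Each column is a set of stems, and may carry the marks \emph{closed} and \emph{chosen}.

Let $X_Y$ be the set of tokens with a chosen column. For $p\in X_Y$, let $R_p$ be obtained from that column by starting at $\emptyset$ and always taking the least one-step extension in the column. Put
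\[
R_Y=T\cap\bigcap_{p\in X_Y}R_p,\qquad j_Y(p)=|\{q\in X_Y:q<p\}|.
\]
These definitions are arithmetical in $Y$, and their values on ill-formed sets $Y$ will not matter. Call $Y$ \emph{settled} if all its non-empty columns are closed. Define $\Gamma(Y)$ as follows.
\begin{itemize}
\item Suppose $Y$ is settled. For each $p\notin X_Y$ with $a_p\subseteq R_Y$, put into column $(p,j_Y(p))$ all initial segments of all $Q\leq_{a_p}R_Y$ that reject $p$ over $X_Y$.
\item Suppose $Y$ is not settled. Close all non-empty columns that are not yet closed, and mark as chosen the one among them with least $p$.
\end{itemize}
This is a $\Sigma^1_1$ operator, so it can be iterated until it closes.

\verification
We show by arithmetical transfinite induction that every settled stage $Y$ has the following properties.
\begin{enumerate}
\item[(a)] The $R_p$ with $p\in X_Y$, in the order in which they were chosen, form a fusion satisfying (1).
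\item[(b)] If $p\notin X_Y$ and $j\geq j_Y(p)$, then column $(p,j)$ is empty and unmarked.
\end{enumerate}

Suppose $Y$ has these properties and $\Gamma(Y)\neq\emptyset$. Then $R_Y\leq T$ by Lemma~\ref{lem:fusion}. By (b), the next stage writes only into fresh columns. The stage after that is settled, and has exactly one new token $q$. The set of all $Q\leq_{a_q}R_Y$ that reject $q$ over $X_Y$ is a closed subset of $\Sc_\omega(T)$, and the chosen column is its tree of initial segments. So $R_q$ belongs to this set, which gives (a). Any other column just written has a token $p>q$, and $j_Y(p)$ has now increased. This gives (b).

A limit stage is a union of earlier settled stages. It is therefore settled, and it inherits (a) and (b).

The final stage $F$ satisfies $\Gamma(F)\subseteq F$. So $F$ is settled, and then (b) forces $\Gamma(F)=\emptyset$. This is (2) for $X=X_F$ and $R=R_F$.
\end{proof}

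\begin{proof}[Proof of Theorem~\ref{thm:C}(5)]
Take $X$ and $R$ from Lemma~\ref{lem:maximal}.

\case{1}{$(\emptyset,\emptyset)\in X$.}
By (1), a chain for any $S\leq R$ would be an infinite descending sequence in $(X,\prec)$. So $\Sc_\omega(R)\cap\Ac=\emptyset$.

\case{2}{$(\emptyset,\emptyset)\notin X$.}
For each token $p\notin X$, let $\Uc_p$ be the open set of all $S$ that have an initial segment $a_q$ for some $q\notin X$ following $p$. Take a coded $\beta$-model containing $T$, $B$, $X$ and $R$. Using Lemma~\ref{lem:inside}, build below $R$ a fusion of length at most $\omega$ whose step $p$ decides $\Uc_p$ at $a_p$. Let $R^*$ be its limit.

We claim that $[a_p,R^*]\subseteq\Uc_p$ whenever $p\notin X$ and $a_p\subseteq R^*$. If not, then $[a_p,R^*]\cap\Uc_p=\emptyset$. By Lemma~\ref{lem:amalg}, there is a $Q\leq_{a_p}R$ with $[a_p,Q]\subseteq[a_p,R^*]$. Every stem in $Q$ that begins with $a_p$ is an initial segment of a member of $[a_p,Q]$. So $Q$ rejects $p$ over $X$, contrary to (2).

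Now let $S\leq R^*$. By the claim, every token outside $X$ whose stem is an initial segment of $S$ is followed by another such token. Starting from $(\emptyset,\emptyset)$, we obtain a chain for $S$. Hence $\Sc_\omega(R^*)\subseteq\Ac$.
\end{proof}

\section{Separating Milliken's theorem from Ramsey's theorem}\label{sec:sep}

\subsection{Successor ranks}

At rank $2$, the separation follows from Patey's work on the tree theorem for pairs. His proof gives the following statement, which we use in relativized form.

\begin{theorem}[Patey~\cite{Patey}]\label{thm:patey}
For every set $Y$, there are a $Y'$-computable coloring $A:2^{<\omega}\to2$ and an $\omega$-model of $\RCA+\RT^2_2$ that contains $Y$, but contains no $A$-monochromatic set order-isomorphic to $2^{<\omega}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
For $\alpha=1$, use Theorem~\ref{thm:HL}. For limit $\alpha$, relativize Theorem~\ref{thm:A}(1) and its proof. An instance $Z$ of $\MTT^\alpha$ computes an instance of $\RT^\alpha$ whose solutions compute, with $Z$, the set $Z^{(\alpha)}$. This set computes a solution to $Z$.

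Now let $\alpha=\beta+1\geq2$. Take $Y$ from Lemma~\ref{lem:two}, and then $A$ and a model $\Mc$ from Theorem~\ref{thm:patey}. Every computable instance of $\RT^\alpha$ $Y$-reduces to height $2$, and so has a solution in $\Mc$.

Since $A\Tred H_{\beta+1}$, Lemma~\ref{lem:represent} gives uniformly computable colorings $g_\sigma$ of rank $\beta$ representing $A(\sigma)$. For $S\leq2^{<\omega}$ with root $\sigma$, put
\[
f(S)=g_\sigma(L(S)\setminus\{|\sigma|\}).
\]
This is a computable instance of rank $\alpha$. Let $R$ be a solution of color $i$, and let $\sigma\in R$. There is an infinite $X\subseteq L(R)$ with $\min X>|\sigma|$ and $g_\sigma(X)=A(\sigma)$. Some $S\leq R$ has root $\sigma$ and remaining levels $X$, so $A(\sigma)=i$. Thus $R$ is $A$-monochromatic, and $R\notin\Mc$. As $\Mc$ is closed under Turing reducibility, there is no computable reduction.
\end{proof}

\subsection{The second projective level}

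Let $V$ be obtained from the constructible universe $\mathbf L$ by a countable support iteration of Mathias forcing of length $\omega_2$. We use two standard properties of this model (see Judah and Shelah~\cite{JS} and Bartoszy\'nski and Judah~\cite{BJ}).
\begin{enumerate}
\item[(i)] $\bS^1_2$-$\RT$ holds.
\item[(ii)] (The Laver property.) If $x\in\omega^\omega$ is bounded by a function in $\mathbf L$, then there is a sequence $(K_\ell)$ in $\mathbf L$ with $|K_\ell|\leq2^\ell$ and $x(\ell)\in K_\ell$ for all $\ell$.
\end{enumerate}
Brendle and Khomskii~\cite{BK} used the Mathias model to separate a polarized partition property from the Ramsey property. Here we combine (ii) with a Sierpi\'nski-type coloring.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Work in $V$, and let
\[
T=\{\sigma\in\omega^{<\omega}:(\forall\ell<|\sigma|)\,[\sigma(\ell)\leq2^\ell]\}.
\]
By (ii), for every branch $x$ of $T$ there is a constructible branch $g$ with $g(\ell)\neq x(\ell)$ for all $\ell$. Let $G(x)$ be the $<_{\mathbf L}$-least such $g$. Since $<_{\mathbf L}$ is a good $\Sigma^1_2$ well-ordering of the constructible reals, $G$ has a $\Sigma^1_2$ graph.

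For $S\leq T$ and $i<2$, let $x^i_S$ be the branch through $S$ that leaves the root of $S$ by the digit $i$ and every later node of $S$ by the digit $0$. Put
\[
\Ac=\{S\leq T:G(x^0_S)<_{\mathbf L}G(x^1_S)\}.
\]
As $G$ is total, $\Ac$ and its complement are both $\Sigma^1_2$.

Fix $R\leq T$. Call a branch through $R$ \emph{$i$-admissible} if it leaves the root of $R$ by the digit $i$, and leaves its node in $R(2j)$ by the digit $0$ for every $j\geq1$. Suppose $x^0$ is $0$-admissible and $x^1$ is $1$-admissible. Form $S\leq R$ with $S(j)\subseteq R(2j)$, choosing a node on $x^i$ above every slot that lies on $x^i$. Then $x^0_S=x^0$ and $x^1_S=x^1$.

Take any $0$-admissible $x^0$, and list as $g_0,g_1,\dots$ the countably many constructible branches $g\leq_{\mathbf L}G(x^0)$. Since $R$ is a strong subtree, every digit allowed in $T$ is available at each node of $R$. So there is a $1$-admissible $x^1$ that agrees with $g_j$ at the level of $R(2j+1)$, for every $j$. Then $G(x^0)<_{\mathbf L}G(x^1)$, and so $\Sc_\omega(R)$ meets $\Ac$. Exchanging the roles of $0$ and $1$ shows that it also meets the complement of $\Ac$. Hence $\Ac$ has no solution.
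\end{proof}

\section{Open questions}

Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} remain sharp on each fixed computable forest, and the separation in Theorem~\ref{thm:D}(1) uses only the binary tree. The proof of Theorem~\ref{thm:D}(2), however, needs unbounded branching. We were unable to settle the binary case.

\begin{question}
Does ZFC prove that $\bS^1_2$-$\RT$ implies the restriction of $\bD^1_2$-$\MTT$ to $2^{<\omega}$?
\end{question}

The equivalences in Theorem~\ref{thm:C} pass through set existence axioms, and do not provide uniform reductions.

\begin{question}
Is $\bS^0_1$-$\MTT$ Weihrauch reducible to $\bS^0_1$-$\RT$?
\end{question}

\end{document}
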